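# A residue proof of the Reshetikhin–Stokman–Vlaar theorem on the boundary quantum KZ equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reshetikhin, Stokman and Vlaar proved that certain bilateral sums of off-shell Bethe vectors solve the boundary quantum Knizhnik–Zamolodchikov (qKZ) equations. We give a short proof that never expands the Bethe vector. We apply the residue theorem to one function of the parameter of the last site. Two of its residues give the two sides of the qKZ equation, and the others telescope. We also justify the telescoping under the stated convergence hypothesis alone.

## 1. The theorem

Let $b(x)=x$ or $b(x)=\sinh x$. The paper [1] allows $\lambda x$ and $\lambda\sinh\nu x$, but $\lambda$ only multiplies the solution by a constant, and $\nu$ is removed by rescaling. A sign $\pm$ inside an argument denotes the product over both signs. Thus

$$b(x\pm y)=b(x+y)b(x-y)=b(x)^2-b(y)^2. \tag{1}$$

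Fix $\eta,\xi_+,\xi_-\in\mathbb C$ and $\tau\in\mathbb C^\times$. In the basis $v_+,v_-$ of $\mathbb C^2$, put $R(u)=L(u)/b(u+\eta)$, where

$$L(u)=\begin{pmatrix}b(u+\eta)&0&0&0\\0&b(u)&b(\eta)&0\\0&b(\eta)&b(u)&0\\0&0&0&b(u+\eta)\end{pmatrix},\qquad K^{\xi}(u)=\begin{pmatrix}1&0\\0&\frac{b(\xi-u)}{b(\xi+u)}\end{pmatrix}.$$

These matrices satisfy $R_{21}=R_{12}$, $R(u)^{-1}=R(-u)$, $K^\xi(u)^{-1}=K^\xi(-u)$, and the Yang–Baxter and reflection equations

$$R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u),$$

$$R_{12}(u-v)K^\xi_1(u)R_{12}(u+v)K^\xi_2(v)=K^\xi_2(v)R_{12}(u+v)K^\xi_1(u)R_{12}(u-v).$$

Let $V=(\mathbb C^2)^{\otimes N}$ and $\Omega=v_+^{\otimes N}$. Cherednik's boundary qKZ equations [4] for a $V$-valued function of $\mathbf t\in\mathbb C^N$ are

$$f(\mathbf t+\tau\mathbf e_r)=\Xi_r f(\mathbf t),\qquad \Xi_r=G^{-1}K^{\xi_+}_r(t_r+\tfrac\tau2)\,H,\qquad 1\le r\le N, \tag{2}$$

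where

$$\begin{aligned}
G&=R_{Nr}(t_N-t_r-\tau)\cdots R_{r+1,r}(t_{r+1}-t_r-\tau),\\
H&=R_{Nr}(t_N+t_r)\cdots R_{r+1,r}(t_{r+1}+t_r)\,R_{r-1,r}(t_{r-1}+t_r)\cdots R_{1r}(t_1+t_r)\\
&\qquad\times K_r^{\xi_-}(t_r)\,R_{r1}(t_r-t_1)\cdots R_{r,r-1}(t_r-t_{r-1}).
\end{aligned}$$

Label an auxiliary copy of $\mathbb C^2$ by $0$, and put $T(x)=R_{01}(x-t_1)\cdots R_{0N}(x-t_N)$. Let $\mathcal B(x)\in\operatorname{End}V$ be the upper right entry of $T(x)^{-1}K_0^{\xi_-}(x)^{-1}T(-x)$. As in [1], we use Sklyanin's basic fact [5] that $\mathcal B(x)\mathcal B(y)=\mathcal B(y)\mathcal B(x)$. For $\mathbf x\in\mathbb C^M$, the Bethe vector is

$$\Psi(\mathbf x;\mathbf t)=\prod_{i=1}^M\overline{\mathcal B}(x_i)\,\Omega,\qquad 
\overline{\mathcal B}(x)=\frac{b(\xi_--x-\frac\eta2)\,b(2x)}{b(2x+\eta)}\prod_{k=1}^N\frac{b(x-t_k-\frac\eta2)}{b(x-t_k+\frac\eta2)}\;\mathcal B(x+\tfrac\eta2).$$

Let $g,h,F$ be meromorphic functions satisfying

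$$\begin{gathered}
g(x+\tau)=\frac{b(\xi_--x-\frac\eta2)\,b(\xi_+-x-\frac\tau2-\frac\eta2)}{b(\xi_-+x+\tau-\frac\eta2)\,b(\xi_++x+\frac\tau2-\frac\eta2)}\,g(x),\\
h(x+\tau)=\frac{b(x+\tau)\,b(x+\eta)}{b(x)\,b(x+\tau-\eta)}\,h(x),\qquad 
F(x+\tau)=\frac{b(x+\tau-\frac\eta2)}{b(x+\tau+\frac\eta2)}\,F(x).
\end{gathered} \tag{3}$$

Define

$$w(\mathbf x;\mathbf t)=\prod_i g(x_i)\prod_{i<j}h(x_i\pm x_j)\prod_{k,i}F(t_k\pm x_i),\qquad S(\mathbf x;\mathbf t)=w(\mathbf x;\mathbf t)\,\Psi(\mathbf x;\mathbf t).$$

A series converges *mero-uniformly* if, locally, multiplication by some nonzero holomorphic function turns it into an absolutely and uniformly convergent series of holomorphic functions.

**Theorem 1** (Reshetikhin–Stokman–Vlaar [1, Theorem 3.2]). *Fix $\mathbf x_0\in\mathbb C^M$ and put $\Lambda=\mathbf x_0+\tau\mathbb Z^M$. If*

$$f(\mathbf t)=\sum_{\mathbf x\in\Lambda}S(\mathbf x;\mathbf t)$$

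*converges mero-uniformly in $\mathbf t\in\mathbb C^N$, then $f$ is a meromorphic solution of (2).*

The statement presupposes that the terms are defined, that is, that no factor $g$, $h$ or $\overline{\mathcal B}$ is evaluated at a pole for generic $\mathbf t$. We assume nothing else about $\mathbf x_0$ or the parameters.

## 2. Previous work and what is new

The simplest previous proof I know is the original one [1, §§4–5]. After moving site $r$ to the end of the chain, it needs three steps.

1. It expands $\prod_i\overline{\mathcal B}(x_i)$ into $2^M$ products of entries of $T$. This uses crossing symmetry, the commutation formulas of the algebraic Bethe ansatz, and an induction on $M$ (Proposition 4.1).
2. It expands each term again by a formula quoted from Reshetikhin [6], obtaining a double sum over signs and subsets (Lemma 4.2 and Corollary 4.3).
3. It substitutes the double sum into both sides of (2) and matches coefficients, using a shift of summation and the boundary crossing identity (§§5.1–5.2).

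The extensions to higher spin [2] and to contour integrals [3] also work with expansions of the Bethe vector. Hagendorf and Liénardy [7] verify the boundary qKZ equations directly for a special Laurent polynomial solution, which does not give Theorem 1.

The new proof replaces all three steps by the residue theorem. Its only computation with operators is one product of three $2\times2$ matrices. It gives the following termwise form of the theorem.

**Proposition 2.** *For each $r$ there are explicit meromorphic $V$-valued functions $W_1,\dots,W_M$ such that*

$$S(\mathbf x;\mathbf t+\tau\mathbf e_r)-\Xi_rS(\mathbf x;\mathbf t)=\sum_{j=1}^M\bigl(W_j(\mathbf x+\tau\mathbf e_j;\mathbf t)-W_j(\mathbf x;\mathbf t)\bigr).$$

Section 3 proves this and replaces §§4–5 of [1]. If the $W_j$ are summable, Theorem 1 follows at once. The proof in [1] likewise takes the convergence of its auxiliary series for granted. That convergence does not follow from the hypothesis of the theorem, so Section 4 shows how to do without it. Section 4 has no counterpart in [1].

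**Credit for ideas.** Moving a site to the end of the chain is standard and is also done in [1]. Specializing a site parameter to obtain a factorization is Korepin's method [8]. Motegi [9, §4] applied it to these Bethe vectors, and the degree bound and special values in §3.1 are versions of his, proved here from scratch. The combination $\tilde\delta$ below is Sklyanin's [5]. Cancellation after a shift of summation goes back to [6]; see also [10]. The pairing of poles resembles the proof of Nekrasov's equations in [11, §4].

## 3. Proof of Proposition 2

All identities in this section are between meromorphic functions, so we take $\mathbf x$ and $\mathbf t$ generic.

### 3.1. The last site

First clear denominators. Put

$$U(u)=L_{0N}(u+t_N)\cdots L_{01}(u+t_1)\begin{pmatrix}b(\xi_-+u)&0\\0&b(\xi_--u)\end{pmatrix}_{\!0}L_{01}(u-t_1)\cdots L_{0N}(u-t_N),$$

and write $U=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ in the auxiliary space. With $u=-x-\frac\eta2$, the definition of $\overline{\mathcal B}$ becomes

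$$\overline{\mathcal B}(x)=\frac{b(2x)}{b(2x+\eta)}\,\frac{B(u)}{\prod_k p(x,-t_k)},\qquad p(x,s)=b(u+s+\eta)\,b(u-s)=b(x)^2-b(s+\tfrac\eta2)^2. \tag{4}$$

The same formulas make sense for any *chain*, meaning an ordered list of sites, each with its own tensor factor and parameter.

**Lemma 3.** *Take a chain, possibly empty, with parameters $t_k$, and mark its operators and vacuum by primes. Append a site with parameter $s$. Then*

$$\begin{aligned}
B(v\otimes v_-)&=p(x,-s)\,B'v\otimes v_-,\\
B(v\otimes v_+)&=p(x,s)\,B'v\otimes v_++b(\eta)\bigl[b(u+s)A'+b(u-s)D'\bigr]v\otimes v_-.
\end{aligned} \tag{5}$$

*At each of the two zeros $s=u$ and $s=-u-\eta$ of $p(x,s)$,*

$$B\Omega=b(\eta)\,b(2u)\,a(s)\;\Omega'\otimes v_-,\qquad\text{where } a(s)=b(\xi_-+s)\prod_k b(s+\eta\pm t_k). \tag{6}$$

*Proof.* In the auxiliary space,

$$L(u)=\begin{pmatrix}\operatorname{diag}(b(u+\eta),b(u))&b(\eta)\sigma^-\\ b(\eta)\sigma^+&\operatorname{diag}(b(u),b(u+\eta))\end{pmatrix},$$

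where $\sigma^-=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and $\sigma^+$ is its transpose. The upper right entry of $U=L(u+s)\,U'\,L(u-s)$ gives (5), because $(\sigma^-)^2=0$.

The operators $A$ and $D$ preserve the number of factors $v_-$, so $A\Omega=\alpha\Omega$ and $D\Omega=\delta\Omega$ for some scalars. The diagonal entries of the same product give

$$\alpha=b(u+\eta\pm s)\,\alpha',\qquad \delta=b(u\pm s)\,\delta'+b(\eta)^2\alpha'.$$

Put $\tilde\delta=b(2u+\eta)\delta-b(\eta)\alpha$. By (1), $b(u+\eta\pm s)-b(u\pm s)=b(\eta)b(2u+\eta)$, so $\tilde\delta=b(u\pm s)\,\tilde\delta'$. For the empty chain, $\alpha=b(\xi_-+u)$, and (1) applied to each product gives

$$\tilde\delta=b(2u+\eta)b(\xi_--u)-b(\eta)b(\xi_-+u)=b(2u)\,b(\xi_--u-\eta).$$

By induction on the length of the chain, $\alpha'=a(u)$ and $\tilde\delta'=b(2u)\,a(-u-\eta)$. The bracket in (5) acts on $\Omega'$ by $b(2u)\alpha'$ when $s=u$, and by $\tilde\delta'$ when $s=-u-\eta$. This proves (6). ∎

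Now fix $r$ and write $t=t_r$. From here on, primes refer to the original chain with site $r$ deleted, and we identify $V$ with $V'\otimes\mathbb C^2$. Append site $r$ at the end with a variable parameter $s$, and call the resulting operator $B_s$. Define

$$\psi(s)=\prod_{i=1}^M\left(\frac{b(2x_i)}{b(2x_i+\eta)}\,\frac{B_s(-x_i-\frac\eta2)}{p(x_i,s)\prod_{k\ne r}p(x_i,-t_k)}\right)\Omega,\qquad P(s)=\prod_{i=1}^Mp(x_i,s).$$

This is the Bethe vector of the reordered chain, except that we divide by $P(s)$ where (4) would divide by $P(-s)$. By (5),

$$\psi(s)=\Psi'\otimes v_++\phi(s)\otimes v_-, \tag{7}$$

where $\Psi'$ is independent of $s$, and $P(s)\phi(s)$ is a linear combination of products of $2M-1$ factors $b(s+\text{const})$.

The poles of $\phi$ are at $s=y-\frac\eta2$, where $y=\epsilon x_j$ and $\epsilon\in\{1,-1\}$. (When $b=\sinh$, we count poles modulo $i\pi$.) To find the residue, use commutativity to let the $j$-th operator act first. By (6), it produces a multiple of $\Omega'\otimes v_-$. The other operators then act by the first line of (5). At this pole $\partial_sp(x_j,s)=-\epsilon\,b(2x_j)$, and in (6) we have $b(2u)=-b(2x_j+\eta)$. Hence

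$$\operatorname*{Res}_{s=y-\eta/2}\phi=\epsilon\,b(\eta)\,b(\xi_-+y-\tfrac\eta2)\prod_{k\ne r}\frac{b(t_k+y+\frac\eta2)}{b(t_k+y-\frac\eta2)}\prod_{i\ne j}\frac{b(y-\eta\pm x_i)}{b(y\pm x_i)}\;\Psi'_j, \tag{8}$$

where $\Psi_j'=\prod_{i\ne j}\overline{\mathcal B}{}'(x_i)\,\Omega'$ does not depend on $x_j$.

### 3.2. The two sides of the qKZ equation are residues

Suppose site $k$ immediately precedes site $l$. Apply the Yang–Baxter equation once on each side of the diagonal matrix in $U$. It shows that conjugating $U$ by $R_{lk}(t_l-t_k)$ interchanges the two sites in the chain. If site $k$ is first, the reflection equation shows that conjugating $U$ by $K^{\xi_-}_k(t_k)$ replaces $t_k$ by $-t_k$. These $R$- and $K$-matrices all fix $\Omega$.

Read from right to left, $H$ therefore moves site $r$ to the front, replaces $t$ by $-t$, and moves the site to the end. Similarly, $G$ moves site $r$, with parameter $t+\tau$, to the end. So (4) gives

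$$H\Psi(\mathbf x;\mathbf t)=\psi(-t),\qquad G\Psi(\mathbf x;\mathbf t+\tau\mathbf e_r)=\frac{P(t+\tau)}{P(-t-\tau)}\,\psi(t+\tau).$$

Write $w=w(\mathbf x;\mathbf t)$. The equation for $F$ gives $w(\mathbf x;\mathbf t+\tau\mathbf e_r)=w\,P(-t-\tau)/P(t+\tau)$. Thus

$$HS(\mathbf x;\mathbf t)=w\,\psi(-t),\qquad GS(\mathbf x;\mathbf t+\tau\mathbf e_r)=w\,\psi(t+\tau). \tag{9}$$

Introduce the function

$$\boxed{\;\omega(s)=w\,\frac{b(\xi_++s-\frac\tau2)}{b(s+t)\,b(s-t-\tau)}\,\phi(s)\;}$$

and let $Z_1$ and $Z_2$ be its residues at $s=t+\tau$ and $s=-t$. By (7), the two vectors in (9) have the same $v_+$-component, and $K^{\xi_+}$ fixes $v_+$. Therefore

$$\begin{aligned}
G\bigl(S(\mathbf x;\mathbf t+\tau\mathbf e_r)-\Xi_rS(\mathbf x;\mathbf t)\bigr)
&=w\left(\phi(t+\tau)-\frac{b(\xi_+-t-\frac\tau2)}{b(\xi_++t+\frac\tau2)}\,\phi(-t)\right)\otimes v_-\\
&=\frac{b(2t+\tau)}{b(\xi_++t+\frac\tau2)}\,(Z_1+Z_2)\otimes v_-.
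\end{aligned} \tag{10}$$

### 3.3. The other residues telescope

By (8), the residue of $\omega$ at $s=y-\frac\eta2$, with $y=\epsilon x_j$, is $\epsilon\,b(\eta)\,w\,\rho_j(y)\Psi_j'/d(y)$, where

$$\rho_j(y)=b(\xi_-+y-\tfrac\eta2)\,b(\xi_++y-\tfrac\tau2-\tfrac\eta2)\prod_{k=1}^N\frac{b(t_k+y+\frac\eta2)}{b(t_k+y-\frac\eta2)}\prod_{i\ne j}\frac{b(y-\eta\pm x_i)}{b(y\pm x_i)},$$

$$d(y)=b(y+t+\tfrac\eta2)\,b(y-t-\tau-\tfrac\eta2).$$

Clearly $d(x_j+\tau)=d(-x_j)$. The equations (3) say, factor by factor, that

$$w(\mathbf x+\tau\mathbf e_j;\mathbf t)\,\rho_j(x_j+\tau)=w(\mathbf x;\mathbf t)\,\rho_j(-x_j).$$

Here $g$ accounts for the first two factors of $\rho_j$, $F$ for the product over $k$, and $h$ for the product over $i$. For $i<j$ we use that $h(-x)$ satisfies the same equation as $h(x)$.

Consequently, if $Y_j(\mathbf x)=b(\eta)\,w\,\rho_j(x_j)\Psi'_j/d(x_j)$, then

$$\operatorname*{Res}_{s=x_j-\eta/2}\omega=Y_j(\mathbf x),\qquad \operatorname*{Res}_{s=-x_j-\eta/2}\omega=-Y_j(\mathbf x+\tau\mathbf e_j). \tag{11}$$

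Each term of $\omega$ has $2M$ factors $b(s+\text{const})$ in the numerator and $2M+2$ in the denominator. If $b(x)=x$, then $\omega=O(s^{-2})$. If $b=\sinh$, then $\omega$ is $i\pi$-periodic and tends to $0$ as $|\operatorname{Re}s|\to\infty$. In both cases its residues sum to zero:

$$Z_1+Z_2=\sum_{j=1}^M\bigl(Y_j(\mathbf x+\tau\mathbf e_j)-Y_j(\mathbf x)\bigr). \tag{12}$$

Together with (10), this proves Proposition 2, with

$$W_j=\frac{b(2t+\tau)}{b(\xi_++t+\frac\tau2)}\,G^{-1}(Y_j\otimes v_-).\qquad∎$$

## 4. Summation without extra hypotheses

By (10), Theorem 1 says that $\sum_\Lambda(Z_1+Z_2)=0$. This is immediate from (12) when the $Y_j$ are absolutely summable, but they need not be. For example, take $M=N=1$, $b(x)=x$, $\tau=1$, and generic remaining data. Then $\|Y_1\|\asymp|x|^\gamma$ and $\|S\|\asymp|x|^{\gamma-1}$, where $\gamma=-1-2\operatorname{Re}(\xi_++\xi_-)$. For $-1\le\gamma<0$, only $S$ is absolutely summable. The argument below uses only the summability of $S$.

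Since $f$ is meromorphic, it suffices to prove (2) for almost all $\mathbf t$. Fix a generic $\mathbf t$. In particular, the series converges absolutely at all the points $\mathbf t+k\tau\mathbf e_r$, $k\in\mathbb Z$.

**Trivial cases.** If $b(\eta)=0$, then $B=0$ and $f=0$. Also $f=0$ if one of the factors of $w$ is the zero function.

Suppose next that $b=\sinh$ and $n_0\tau\in2\pi i\mathbb Z$ for some $n_0\ge1$. Then $g(y+n_0\tau)/g(y)$ is $n_0\tau$-periodic. For $\mathbf x\in\Lambda$, it has no zero or pole at $y=x_1$, since otherwise $g$ would have a pole on $x_1+n_0\tau\mathbb Z$. The same argument applies to $h$ and $F$, and $\overline{\mathcal B}$ is periodic. So along $\mathbf x+n_0\tau\mathbb Z\mathbf e_1$ the terms form a two-sided geometric progression. Such a progression is summable only if it vanishes, so again $f=0$.

We may therefore assume that $b(\eta)\ne0$ and that $b(n\tau)\ne0$ for all integers $n\neq0$.

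**Regularity.** The identities of Section 3 hold at every point of $\Lambda$ by continuity. Only two kinds of denominators need comment.

- If $b(2x_i+\eta)=0$, then $B(-x_i-\frac\eta2)$ vanishes for all $\mathbf t$, because $\overline{\mathcal B}(x_i)$ is regular. So do $B_s$, by §3.2, and $B'$, by (5).
- The denominators $b(x_i\pm x_j)$ occur in $Y_j$ only through quotients $h(y)/b(y)$. By (3), such a quotient equals $h(y+\tau)b(y+\tau-\eta)/\bigl(b(y+\tau)b(y+\eta)\bigr)$. This is regular at lattice points with $b(y)=0$.

**Summability.** By (9), $Z_1$ and $Z_2$ are absolutely summable over $\Lambda$. Moreover,

$$\sum_{\mathbf x\in\Lambda}\|w\,\phi(t+k\tau)\|<\infty\qquad(k\in\mathbb Z). \tag{13}$$

To see this, apply the second formula of (9) at $\mathbf t+(k-1)\tau\mathbf e_r$. The weight there differs from $w$ by finitely many factors $P(-s)/P(s)$ or their inverses, with $s\in t+\tau\mathbb Z$. For generic $t$, these factors are bounded above and below on $\Lambda$.

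**Multipliers.** For a scalar function $\chi$, put

$$\mathcal R_\chi(\mathbf x)=\sum_j\Bigl(\chi(x_j-\tfrac\eta2)\,Y_j(\mathbf x)-\chi(-x_j-\tfrac\eta2)\,Y_j(\mathbf x+\tau\mathbf e_j)\Bigr).$$

By (11), this is the sum of the residues of $\chi\omega$ at the zeros of $P$. We must show that $\sum_\Lambda\mathcal R_1=0$.

### Case A: $b(x)=x$, or $b=\sinh$ and $\operatorname{Re}\tau\ne0$

We use an Abel-type regularization. Put $\kappa=\tau$ if $b(x)=x$, and $\kappa=\operatorname{Re}\tau$ if $b=\sinh$. For $z\in\mathbb C$, define $\chi$, and a function $m$ on $\Lambda$, by

$$\chi(s)=\frac{b(s-t+\kappa z)}{b(s-t)},\qquad m(\mathbf x_0)=1,\qquad \frac{m(\mathbf x+\tau\mathbf e_j)}{m(\mathbf x)}=\frac{\chi(-x_j-\frac\eta2)}{\chi(x_j+\tau-\frac\eta2)}.$$

These ratios are finite and nonzero for $z$ outside a closed discrete set $E$, and $0\notin E$. Let $x_j=x_{0,j}+n\tau$ with $|n|\to\infty$. The ratio is then $1-2z/n+O(n^{-2})$ in the rational case, and $e^{-2z|\kappa|\operatorname{sgn}n}(1+O(n^{-2}))$ in the hyperbolic case. Hence, locally uniformly in $z\notin E$,

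$$m(\mathbf x)=O\bigl(\langle\mathbf x\rangle^{-2\operatorname{Re}z}\bigr),\qquad\text{where }\langle\mathbf x\rangle=\prod_j\bigl(1+|b(x_j)|\bigr).$$

The same ratio estimate applied to (3) bounds the factors $g$, $h$, $h/b$ and $F$ of $Y_j$ by a fixed power of $\langle\mathbf x\rangle$. The other factors are rational functions of one linear form in $\mathbf x$, or of its exponential, and obey such a bound too. So $\tilde Y_j=m\,\chi(x_j-\frac\eta2)\,Y_j$ is absolutely summable when $\operatorname{Re}z$ is large. Since

$$m\,\mathcal R_\chi=\sum_j\bigl(\tilde Y_j(\mathbf x)-\tilde Y_j(\mathbf x+\tau\mathbf e_j)\bigr),$$

we get $\sum_\Lambda m\mathcal R_\chi=0$ for such $z$.

On the other hand, the residue theorem for $\chi\omega$ gives

$$-\mathcal R_\chi=\chi(t+\tau)Z_1+\chi(-t)Z_2+b(\kappa z)\,\omega(t).$$

The vectors $Z_1$, $Z_2$ and $\omega(t)$ are independent of $z$ and absolutely summable, the last by (13). So $\sum_\Lambda m\mathcal R_\chi$ is continuous on $\{\operatorname{Re}z\ge0\}\setminus E$ and holomorphic in its connected interior. It therefore vanishes at $z=0$, where $m=\chi=1$.

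### Case B: $b=\sinh$ and $\tau\in i\pi(\mathbb R\setminus\mathbb Q)$

For all $\mathbf x\in\Lambda$, the zeros of $P$ lie on finitely many fixed circles of the cylinder $\mathbb C/i\pi\mathbb Z$. For generic $t$, these circles avoid $-t$ and $t+\tau$. Let $\Gamma$ be the boundary of a thin neighbourhood of them. For entire $i\pi$-periodic $\chi$ we then have $\mathcal R_\chi=\frac1{2\pi i}\int_\Gamma\chi\omega\,ds$.

The function $e^{(2M-1)s}P(s)\phi(s)$ is a polynomial in $e^{2s}$ of degree less than $2M$. Interpolate it at the points $t+k\tau$, $0\le k<2M$. Uniformly in $\mathbf x\in\Lambda$, $|P|$ is bounded above at these points and bounded below on $\Gamma$. So (13) gives

$$\sum_{\Lambda}\sup_\Gamma\|\omega\|<\infty. \tag{14}$$

Let $X=b(s+\frac\eta2-\frac\tau2)^2$. Every $\chi\in\mathbb C[X]$ takes the same value at $s=x_j+\tau-\frac\eta2$ and at $s=-x_j-\frac\eta2$, so $\mathcal R_\chi$ telescopes. Put

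$$\chi_\theta=\prod_j\bigl(X-b(x_{0,j}+\theta-\tfrac\tau2)^2\bigr).$$

Sum $\mathcal R_\chi$ over the box of points $x_j=x_{0,j}+n_j\tau$ with $n_-\le n_j<n_+$ for all $j$. If $\chi$ is a multiple of $\chi_{n_-\tau}\chi_{n_+\tau}$, every boundary term vanishes and the sum is zero.

Given $\theta\in i\mathbb R$, let $n_+\to\infty$ and $n_-\to-\infty$ so that both $n_+\tau$ and $n_-\tau$ tend to $\theta$ modulo $i\pi$. By (14) and dominated convergence, $\sum_\Lambda\mathcal R_\chi=0$ for every $\chi\in\chi_\theta^2\,\mathbb C[X]$. Two generic values of $\theta$ give coprime polynomials $\chi_\theta$. By Bézout's identity and linearity, $\sum_\Lambda\mathcal R_1=0$.

This completes the proof of Theorem 1. ∎
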